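# A short proof that noisy VCG is truthful for agents who value privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chong, Kash, Moran and Vadhan proved that a noisy VCG mechanism stays truthful when players care about what its public output reveals. The difficulty is that a lie can change the published payment information without changing the chosen outcome. We observe that this information is a list of answers to the questions "would outcome $o$ win with $k$ extra points?" Each such question is a translate of "does $o$ win?", so one union bound gives the theorem with its original constant. A separate argument improves that constant by a factor of the order of the valuation range.

## 1. The theorem

Chen et al. [1] give truthful mechanisms for privacy-aware players in three settings. We take their main theorem to be the one for general social choice with payments, which is the most general and the hardest of the three. The other two are treated in Section 5. Numbered references to [1] are to arXiv version 2.

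**The mechanism.** The outcomes are $O=\{0,\dots,m-1\}$. A type is a vector of values in $\{0,\dots,M\}^O$, where $M\ge1$. Not participating means reporting the zero vector. Fix $\varepsilon>0$ and put $a=\varepsilon/(Mm)$.

Given reports $\theta_1,\dots,\theta_n$, the mechanism draws independent integers $\lambda_o$ with $\Pr[\lambda_o=k]\propto e^{-a|k|}$. It forms the scores
$$X_o=\sum_i\theta_i(o)+\lambda_o+\frac om .$$

The score vector lies in $L=\prod_{o\in O}(\mathbb Z+o/m)$. Any two coordinates of a point $x\in L$ differ by a multiple of $1/m$ that is not an integer. So $x$ has a unique *winner* $w(x)=\arg\max_o x_o$. Define the *gaps* $g_o(x)=x_{w(x)}-x_o$ and the *announcement*
$$A(x)=\Big(w(x),\ \{(o,g_o(x)):g_o(x)\le M\}\Big).$$

The mechanism selects $w(X)$ and publishes $A(X)$. A player who reported $v$ pays
$$\max_o\big(v_{w(X)}-v_o-g_o(X)\big).$$
She can compute this from the announcement, since the winner's term is zero and the terms with $g_o(X)>M$ are negative.

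**Utilities.** Fix a player, her true type $v$, and the other players' reports. Her utility is her value for the winner, minus her payment, plus a privacy utility $u(\omega)$ for the announcement $\omega$. The function $u$ may depend on her type, the mechanism and the other reports, but not on her own report.

Let $\rho(\omega)$ be the largest ratio between the probabilities of $\omega$ under two of her possible reports. The privacy assumption [1, Assumption 3.1] is
$$|u(\omega)|\le F(\rho(\omega)),$$
where $F:[1,\infty)\to[0,\infty]$ and $F(x)\to0$ as $x\to1$. We take $F$ to be nondecreasing, as [1] does implicitly in its Proposition 3.3.

**Theorem 1** ([1, Lemma 7.2 and Theorem 7.5]). *The mechanism is $\varepsilon$-differentially private, that is, $\rho\le e^\varepsilon$ always. If*
$$2F(e^\varepsilon)\cdot m\cdot\big(1+2Me^{\varepsilon/m}\big)\le1, \tag{$*$}$$
*then it is truthful in expectation and individually rational for the player. That is, neither lying nor abstaining increases her expected utility.*

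## 2. Previous work and what is new

McSherry and Talwar [3] brought differential privacy [2] into mechanism design. Xiao [4] showed that a truthful, private mechanism can stop being truthful once privacy enters the utilities. Nissim, Orlandi and Smorodinsky [5] gave positive results in a different model of privacy-aware players. Huang and Kannan [6] gave a short truthfulness proof for the exponential mechanism with payments, but their utilities have no privacy term. For expositions of the area, see [7, 8].

The only proof of Theorem 1 that I know is the original one. I compare with its arXiv text, and have not checked the full texts of its published versions or of [8].

The core of that proof is Lemma 7.4 of [1], which bounds the probability that a lie changes only the payment information. The argument has six steps:

1. Split the event over ordered pairs of outcomes.
2. Distinguish whether the lie changes the pair's relative value.
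3. Condition on all noise coordinates but one.
4. Raise that coordinate until the second outcome first wins under one of the two reports, and argue that it wins under only one.
5. Bound the distance moved and the number of preimages.
6. Sum over the pairs and the conditionings, with a double count.

This paper makes two contributions.

- **A simpler proof of Theorem 1 (Section 3).** We encode the announcement by yes/no questions. The event that an answer changes is then an *exact translate* of an event on which the winner changes. Steps 2–5 disappear, and steps 1 and 6 become one displayed line. The mechanism, hypotheses and constant are unchanged.
- **A stronger theorem (Section 4).** The factor $1+2Me^{\varepsilon/m}$ in $(*)$ can be replaced by $2e^{\varepsilon/m}-1$. This is not needed for Theorem 1.

From [1] we keep the plan of charging the privacy gain to changes of winner, the use of a shift in one noise coordinate, and the $1/m$ loss from a changed winner. That loss comes from the classical Vickrey–Clarke–Groves calculation. Inequality (1) below is the standard property of Laplace noise [2]. The proofs assume no result from these papers.

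## 3. Proof of Theorem 1

Let $v'$ be any other report and put $d=v'-v$. Run the mechanism on $v$ and on $v'$ with the same noise. This gives score vectors $X$ and $X'=X+d$. Put
$$p=\Pr[w(X)\ne w(X')].$$

The noise vector has mass function proportional to $e^{-a\|\lambda\|_1}$. By the triangle inequality,
$$\Pr[X+z\in E]\le e^{a\|z\|_1}\Pr[X\in E]\qquad\text{for all } z\in\mathbb Z^O,\ E\subseteq L. \tag{1}$$
This is the only fact about the noise used in this section.

**Lemma 2.** $\Pr[A(X)\ne A(X')]\le(1+2Me^{\varepsilon/m})\,p$.

*Proof.* Let $\mathbf 1_o$ be the $o$-th unit vector. For $o\in O$ and $k=1,\dots,M$, ask the following question about $x\in L$:

> Does $o$ win in $x+k\mathbf 1_o$?

The answer is yes exactly when $g_o(x)<k$. No gap equals $M$, so the answers tell us which gaps are published and what their integer parts are. The winner tells us their fractional parts, because $g_o(x)\equiv(w(x)-o)/m\pmod 1$. Hence the winner and the answers determine $A(x)$.

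Let $D_o$ be the set of $x\in L$ such that $o$ wins in exactly one of $x$ and $x+d$. The two runs answer question $(o,k)$ differently exactly when $X+k\mathbf 1_o\in D_o$. A change of winner involves exactly two outcomes, so $\sum_o\Pr[X\in D_o]=2p$. The union bound and (1) give
$$\Pr[A(X)\ne A(X')]\ \le\ p+\sum_{k=1}^M\sum_{o}\Pr[X+k\mathbf 1_o\in D_o]\ \le\ p+Me^{aM}\cdot2p .$$
Since $aM=\varepsilon/m$, this is the claim. ∎

*What a lie gains.* Any two reports differ by a vector of $\ell_1$-norm at most $Mm$. So (1) gives $\rho\le e^{\varepsilon}$, and hence $|u|\le F(e^\varepsilon)$. By Lemma 2 and $(*)$,
$$\mathbb E\big[u(A(X'))-u(A(X))\big]\le 2F(e^\varepsilon)\Pr[A(X)\ne A(X')]\le p/m .$$

*What a lie costs.* Let $W=X-v=X'-v'$ be the scores without the player. In either run, if $w$ wins, her payment simplifies to $\max_oW_o-W_w$. Her true value minus her payment is therefore $X_w-\max_oW_o$. So the lie costs her $X_{w(X)}-X_{w(X')}$. This is zero if the winners agree and at least $1/m$ otherwise, so its expectation is at least $p/m$.

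The expected cost is at least the expected gain, which proves truthfulness. Individual rationality is the case $v'=0$, for which the payment is zero. ∎

## 4. Removing the dependence on $M$

The gain from a lie depends only on the *distributions* of the two announcements. It is at most $2F(e^\varepsilon)\tau$, where $\tau$ is their total variation distance. We can bound $\tau$ more sharply by using the independence and the shape of the noise.

**Theorem 3.** *We have $\tau\le(2e^{\varepsilon/m}-1)\,p$. Consequently Theorem 1 holds with $(*)$ weakened to*
$$2F(e^\varepsilon)\cdot m\cdot\big(2e^{\varepsilon/m}-1\big)\le1 .$$

The bound on $\tau$ is asymptotically sharp as $\varepsilon/m\to0$. Indeed, if $d=\mathbf 1_o$, the lie raises the probability that $o$ wins by exactly $p$, so $\tau\ge p$.

*Proof.* Fix an outcome $o$ and condition on $\lambda_o$. For $j\ne o$, define the leads
$$G_j=X_o-X_j,\qquad G'_j=X'_o-X'_j .$$
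These are shifted discrete Laplace variables. They are never integers, and they differ by a constant integer. The pairs $(G_j,G_j')$ are independent across $j$.

Outcome $o$ wins the first run exactly when every $G_j$ is positive. The announcement is then a function of the numbers $\min(G_j,M)$. The same holds in the second run, with the same function.

Let $\mu_j$ and $\mu'_j$ be the laws of $\min(G_j,M)$ and $\min(G'_j,M)$, restricted to $(0,M]$ and not renormalized. Define the following functions of $\lambda_o$:
$$c_{oj}=\sum_y\min\big(\mu_j(y),\mu'_j(y)\big),\qquad s_{oj}=\Pr[G_j>0,\ G'_j>0],\qquad r_{oj}=\Pr[G_jG'_j<0].$$

*One coordinate.* We claim that
$$0\le s_{oj}-c_{oj}\le(e^{aM}-1)\,r_{oj}. \tag{2}$$
Drop the subscripts, and assume by symmetry that $G\le G'$. Then $s$ is the total mass of $\mu$, so
$$s-c=\sum_y\big(\mu(y)-\mu'(y)\big)_+\ge0 .$$

The atom at $M$ contributes nothing, since $\Pr[G>M]\le\Pr[G'>M]$. A possible value $y\in(0,M)$ contributes exactly when it is closer to the centre of $G$ than to the centre of $G'$. So the contributing values are those in $(0,k)$, for some integer $0\le k\le M$. Therefore
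$$
\begin{aligned}
s-c&=\Pr[0<G<k]-\Pr[0<G'<k]\\
&=\Pr[G<k<G']-\Pr[G<0<G']\ \le\ (e^{ak}-1)\,r .
\end{aligned}
$$
The inequality holds because the last two events differ by a shift of $\lambda_j$ by $k$. This proves (2).

*All coordinates.* The product measure $\bigotimes_j\min(\mu_j,\mu_j')$ has mass $\prod_j c_{oj}$ and lies below both $\bigotimes_j\mu_j$ and $\bigotimes_j\mu'_j$. Map it to announcements, average over $\lambda_o$, and sum over $o$. The result lies below the laws of both announcements, so
$$1-\tau\ \ge\ \sum_o\mathbb E\prod_{j\ne o}c_{oj}.$$

By conditional independence, we also have $1-p=\sum_o\mathbb E\prod_{j\ne o}s_{oj}$. Subtracting, telescoping the products and applying (2) gives
$$\tau-p\ \le\ (e^{aM}-1)\sum_o\sum_{j\ne o}\mathbb E\Big[r_{oj}\prod_{l\ne o,j}s_{ol}\Big].$$

The last expectation is the probability that $o$ beats $j$ in exactly one run and beats every other outcome in both. On that event, $\{w(X),w(X')\}=\{o,j\}$. The double sum is therefore at most $2p$, and $\tau\le(2e^{aM}-1)p$.

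Under the weakened condition, a lie gains at most $2F(e^\varepsilon)\tau\le p/m$. By Section 3 it costs at least $p/m$. ∎

## 5. The mechanisms without payments, and welfare

For completeness we prove the other two truthfulness results of [1], Theorems 4.2 and 6.3, and the asymptotic welfare guarantee. These arguments are condensed from [1] and are not new.

**Election.** Draw an integer $r$ with $\Pr[r=k]\propto e^{-\varepsilon|k|/2}$. The first of two candidates wins if her vote margin is at least $r$. Changing one vote moves the margin by 2, so the mechanism is $\varepsilon$-differentially private. With $r$ fixed, lying or abstaining can change the result only by defeating the player's preferred candidate.

(The arXiv text prints the noise as $e^{-\varepsilon|k|}$, and the factor $1/2$ is a needed correction. With the printed noise and a single voter, the second candidate's likelihood ratio is $\Pr[r\ge0]/\Pr[r\ge2]=e^{2\varepsilon}$.)

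**Facility location.** Players report locations among $\ell_1<\dots<\ell_q$ in $[0,1]$. Independently for each $j$, add $r_j\ge0$ phantom reports at $\ell_j$, with $\Pr[r_j=k]\propto e^{-\varepsilon k/2}$. Let $\Delta_j$ be the number of reports at or left of $\ell_j$ minus the number to its right, counting phantoms. This is nondecreasing in $j$. Output the median, which is the first $\ell_j$ with $\Delta_j\ge0$.

Changing one report moves each $\Delta_k$ by at most 2. If the output was $\ell_j$, two extra phantoms at $\ell_j$ restore it: they raise $\Delta_j$ by 2 and lower every earlier $\Delta_k$ by 2. This map on noise vectors is injective and multiplies probabilities by $e^{-\varepsilon}$. So the mechanism is $\varepsilon$-differentially private.

A player at $\ell_t$ who lies or abstains can only lower $\Delta_k$ for $k\ge t$ and raise it for $k<t$. With the noise fixed, the median therefore stays put or moves away from her.

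**Truthfulness of both.** Suppose that each adverse change just described costs the player at least $2F(e^\varepsilon)$ in outcome utility. For facility location with utility equal to minus the distance, it suffices that $\min_{j\ne k}|\ell_j-\ell_k|\ge2F(e^\varepsilon)$.

If the outcome is unchanged, so is her utility. If it changes, her privacy utility rises by at most $2F(e^\varepsilon)$. Hence both mechanisms are truthful and individually rational for every value of the noise.

**Welfare.** Measure welfare by the number of satisfied voters, minus the total distance, or the total value, respectively. Each mechanism maximizes welfare plus a noise term, so its loss is at most the range of that term. The loss is therefore at most $|r|$ for the election, $\sum_jr_j$ for facility location, and $\max_o\lambda_o-\min_o\lambda_o+1$ for noisy VCG. These bounds have finite means that do not depend on $n$, so the expected loss per player tends to zero.

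## References

1. Y. Chen, S. Chong, I. A. Kash, T. Moran and S. Vadhan. Truthful mechanisms for agents that value privacy. arXiv:1111.5472 (2011; version 2, 2012). Also EC 2013, 215–232, and *ACM Transactions on Economics and Computation* 4(3), Article 13, 2016.
2. C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
3. F. McSherry and K. Talwar. Mechanism design via differential privacy. FOCS 2007.
4. D. Xiao. Is privacy compatible with truthfulness? Preprint, 2011; ITCS 2013.
5. K. Nissim, C. Orlandi and R. Smorodinsky. Privacy-aware mechanism design. EC 2012. arXiv:1111.3350.
6. Z. Huang and S. Kannan. The exponential mechanism for social welfare: private, truthful, and nearly optimal. FOCS 2012. arXiv:1204.1255.
7. M. Pai and A. Roth. Privacy and mechanism design. arXiv:1306.2083, 2013.
8. A. Bogdanov. *Foundations of Data Privacy* (CSCI 5520), Lecture 9. The Chinese University of Hong Kong, 2015.
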